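\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\title{Global Solutions of the 2D Compressible Navier-Stokes System in Non-Smooth Convex Domains with Large Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The barotropic compressible Navier-Stokes system with constant shear viscosity and bulk viscosity $\rho^\beta$ is considered in a bounded convex planar domain with slip boundary conditions. No smoothness of the boundary is assumed. For $\beta>2$, every bounded initial density and every tangential $H^1$ initial velocity give rise to a global weak solution whose density is bounded uniformly in time and which converges exponentially to rest. In convex polygons the same holds for all $\beta>1$. Corners destroy the H\"older estimates on which the commutator method rests. They are replaced by a fractional time regularity of the velocity in the maximum norm, and by an integration along rays in the conformal disc which controls the convective term independently of the curvature.
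\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\RR^2$ be a bounded convex domain. We consider in $\Omega$ the barotropic compressible Navier-Stokes system
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-\nabla\big((\mu+\lambda)\dv u\big)+\nabla P=0
\end{cases}
\end{equation}
for the density $\rho\ge0$ and the velocity $u=(u_1,u_2)$. The pressure and the viscosities are
\begin{equation}\label{law}
P=\rho^\gamma,\quad\gamma>1,\qquad \mu=\text{constant}>0,\qquad\lambda=\rho^\beta,\quad\beta>1.
\end{equation}
We impose the initial conditions and the slip boundary conditions
\begin{equation}\label{BC}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad u\cdot n=0,\quad\rot u=0\quad\text{on }\partial\Omega,
\end{equation}
where $n$ is the outer normal. On a straight piece of boundary, these say that the wall is impermeable and exerts no tangential stress.

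For constant viscosities, global solutions with bounded density are known under smallness assumptions; see Matsumura-Nishida \cite{MN}, Hoff \cite{Hoff}, Huang-Li-Xin \cite{HLX} and Cai-Li \cite{CL}. For large data, Lions \cite{Lions} and Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP} constructed weak solutions of finite energy, without a pointwise bound on the density.

The law \eqref{law} was introduced by Vaigant-Kazhikhov \cite{VK}, who obtained global strong solutions for large data in a rectangle when $\beta>3$. The periodic problem was studied further by Perepelitsa \cite{Per} and Jiu-Wang-Xin \cite{JWX}, and Huang-Li \cite{HL,HL2} reached $\beta>4/3$ on the torus and in the plane. Fan-Li-Li \cite{FLL} extended this range to simply connected $C^{2,1}$ domains by means of a pull back Green function. Time-independent bounds and exponential decay in such domains are due to Fan-Li-Wang \cite{FLW}, and domains with holes were treated by Fan-Jiang-Li \cite{FJL}. Recently Fan-Jiang-Li-L\"u \cite{FJLL,FJLL2} covered all $\beta>1$ in smooth bounded domains, on the torus and in the plane. The endpoint $\beta=1$ was treated in \cite{FHL,LLY} for the last two settings.

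Apart from the rectangle, which reduces to the torus by reflection, these works on bounded domains require a smooth boundary, and their constants depend on its curvature. The results we know for domains with corners are of a different kind. They concern weak solutions of finite energy \cite{Kuk}, or steady flows close to a given state \cite{KK,MP}. To our knowledge, it has been open whether a large flow with bounded density exists globally even in a regular pentagon. We answer this question for all convex domains.

We first fix the notation. We write $\|\cdot\|_p$ for the $L^p$ norm, and
\[
\nabla^\perp=(-\partial_2,\partial_1),\qquad \rot v=\partial_1v_2-\partial_2v_1,\qquad \dot g=g_t+u\cdot\nabla g,
\]
\[
V(\Omega)=\{v\in H^1(\Omega;\RR^2):v\cdot n=0\text{ on }\partial\Omega\}.
\]
The equilibrium density is $\rho_e=|\Omega|^{-1}\int_\Omega\rho_0\,dx$, and $P_e=\rho_e^\gamma$. We put
\[
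\nu=2\mu+\rho^\beta,\qquad d=\dv u,\qquad\omega=\rot u,\qquad F=\nu d-(P-P_e).
\]
Thus $F$ is the effective viscous flux, and the momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=\nabla F+\mu\nabla^\perp\omega .
\end{equation}

\begin{definition}\label{def}
A global weak solution of \eqref{NS}--\eqref{BC} is a pair $(\rho,u)$ such that, for all $T>0$,
\[
0\le\rho\in L^\infty((0,T)\times\Omega),\qquad u\in L^\infty(0,T;V(\Omega)),
\]
\[
F\in L^2(0,T;H^1(\Omega)),\qquad\omega\in L^2(0,T;H_0^1(\Omega)),
\]
and such that, for all scalar $\zeta$ and vector-valued $\xi$ in $C_c^\infty([0,\infty)\times\RR^2)$,
\begin{gather*}
\int_0^\infty\!\!\int_\Omega\rho(\zeta_t+u\cdot\nabla\zeta)\,dxdt+\int_\Omega\rho_0\zeta(0)\,dx=0,\\
\int_0^\infty\!\!\int_\Omega\Big(\rho u\cdot(\xi_t+u\cdot\nabla\xi)+(\nabla F+\mu\nabla^\perp\omega)\cdot\xi\Big)dxdt+\int_\Omega\rho_0u_0\cdot\xi(0)\,dx=0 .
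\end{gather*}
\end{definition}

Both boundary conditions in \eqref{BC} therefore hold in the sense of traces. Our first result makes no assumption on the boundary beyond convexity.

\begin{theorem}\label{T1}
Let $\Omega\subset\RR^2$ be any bounded convex domain, and let $\beta>2$, $\gamma>1$. Suppose that
\[
0\le\rho_0\in L^\infty(\Omega),\qquad\rho_e>0,\qquad u_0\in V(\Omega).
\]
Then \eqref{NS}--\eqref{BC} has a global weak solution $(\rho,u)$, with $\rho\in C([0,\infty);L^p(\Omega))$ for all $p<\infty$. There are positive constants $C,c$, depending only on $\Omega,\mu,\beta,\gamma,\rho_e,\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$, for which the following holds.

1) The density is bounded uniformly in time, and vacuum does not form from positive data:
\begin{equation}\label{R1}
e^{-C(1+t)}\operatorname*{ess\,inf}_\Omega\rho_0\le\rho(t,x)\le C\qquad\text{a.e. in }(0,\infty)\times\Omega .
\end{equation}

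2) The solution converges exponentially to rest. For almost every $t>0$,
\begin{equation}\label{R2}
\|\rho(t)-\rho_e\|_2^2+\|u(t)\|_{H^1}^2+\int_t^\infty\big(\|u\|_\infty^2+\|F\|_{H^1}^2+\|\omega\|_{H^1}^2\big)ds\le Ce^{-ct}.
\end{equation}
\end{theorem}

For polygons we recover the whole range of powers obtained in \cite{FJLL} for smooth domains.

\begin{theorem}\label{T2}
If $\Omega$ is a convex polygon, the conclusions of Theorem \ref{T1} hold for all $\beta>1$ and $\gamma>1$.
\end{theorem}

\begin{remark}
The data are of arbitrary size, and $\rho_0$ may be discontinuous and may vanish on open sets. In Theorem \ref{T1} the corners may be dense in $\partial\Omega$, and the curvature may be a singular measure.
\end{remark}

\begin{remark}\label{corner}
In a sector of angle $\alpha\in(\pi/2,\pi)$, the field $\nabla\operatorname{Re}(x_1+ix_2)^{\pi/\alpha}$ is tangential and has zero divergence and vorticity. It is neither Lipschitz nor in $H^2$ near the vertex. The elliptic estimates behind the strong solutions of \cite{FLL,FJLL} thus fail at obtuse corners, and this is why we work with Definition \ref{def}.
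\end{remark}

\begin{remark}
We do not prove uniqueness. For convex domains other than polygons, the range $1<\beta\le2$ is not covered by our argument.
\end{remark}

Let us describe the proof. We exhaust $\Omega$ by smooth convex domains and look for estimates that do not involve the curvature. With $\theta(\rho)=2\mu\log\rho+\rho^\beta/\beta$, the continuity equation gives
\begin{equation}\label{theta}
\frac{d}{dt}\theta(\rho)+P-P_e=-F
\end{equation}
along each particle path. If $R$ denotes the maximum of the density, we must bound the time integral of $F$ along a path by a power of $R$ below $R^\beta$.

1. We begin with time-independent $L^p$ bounds on $\rho$. Here we use the idea of Fan-Li-Wang \cite{FLW}: the quantity transported in \cite{VK} is truncated at a high level, above which the pressure damps the forcing. The Green function is the conformal pull back of \cite{FLL}. Its bounds are uniform because the Riemann map of a convex domain is generated by a positive measure.

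2. The usual estimate of $\nabla u$ contains the boundary integral of $F|u|^2$ against the curvature, which we cannot use. Instead we prove that $\int\|u\|_\infty^2dt$ is essentially of order $R^{\beta/2}$. This is deduced from the dissipation in the weighted energy estimate of Huang-Li \cite{HL}.

3. The main difficulty lies in the small scales of $F$. In \cite{HL,FLL,FLW} they are handled by a commutator, whose kernel is integrable because $u$ is H\"older continuous. The H\"older exponent $\pi/\alpha-1$ in Remark \ref{corner} tends to zero as $\alpha\to\pi$, so no such estimate is uniform. We therefore treat $\rho u_t$ and $\rho u\cdot\nabla u$ separately. For the first term we show that $u$ has a fractional time derivative with values in $L^\infty$, even in vacuum (Lemma \ref{Ltime}). The second term contributes at most $CR\|u\|_\infty^2$ up to a small error (Lemma \ref{Lconv}). This gives the power $R^{1+\beta/2}$, and hence the condition $\beta>2$.

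4. In a polygon the velocity vanishes at each vertex at a definite rate. Together with Wente's inequality, this removes $\|u\|_\infty^2$ from the leading terms in 2 and 3.

Section \ref{S2} contains the geometric estimates and the approximate problems. In Section \ref{S3} we obtain the $L^p$ bounds on the density and two consequences of them. Theorem \ref{T1} is proved in Section \ref{S4}, and the changes needed for Theorem \ref{T2} are given in the Appendix.

\section{Preliminary}\label{S2}

We identify $\RR^2$ with $\mathbb C$, and write $\DD$ for the unit disc and $\partial=(\partial_1-i\partial_2)/2$. Fix a conformal map $f_0$ of $\DD$ onto $\Omega$ and numbers $r_k\in[1/2,1)$ increasing to $1$. Put $\Omega_k=f_0(r_k\DD)$.

Except in Subsection \ref{SSlim}, we work in one of these domains, denoted by $\OO=\Omega_k$. Norms and integrals refer to $\OO$, and \emph{all constants are independent of $k$}. We set
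\[
f(w)=f_0(r_kw),\qquad\vp=f^{-1}:\OO\to\DD,\qquad\Psi=\vp''/\vp',
\]
and $\OO_r(x)=\{y\in\OO:|y-x|<r\}$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and put $\chi_r=\chi(|x-y|/r)$.

\subsection{Conformal mapping and Green functions}

The classical facts on conformal maps used here can be found in \cite{Pom}.

\begin{lemma}\label{Lconf}
The domain $\OO$ is smooth and convex, and there is a probability measure $m$ on $\partial\DD$ such that
\begin{equation}\label{herg}
\frac{f''(w)}{f'(w)}=2\int\frac{dm(\tau)}{\tau-w}.
\end{equation}
For $y\in\OO$ and $x\in\overline\OO\setminus\{y\}$,
\begin{equation}\label{two}
|\vp'(y)|\le C,\qquad\frac{|\vp'(y)|}{|\vp(x)-\vp(y)|}\le\frac C{|x-y|},\qquad|\Psi(y)|\le C\int\frac{dm(\tau)}{|y-f(\tau)|}.
\end{equation}
In particular $\|\Psi\|_s\le C(s)$ for $s<2$, and $\int_{\OO_r(x)}|\Psi|\,dy\le Cr$.
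\end{lemma}

\begin{proof}
Convexity of $\Omega$ is equivalent to $\operatorname{Re}(1+wf_0''/f_0')>0$. Hence $\OO$ is convex too. By the Herglotz formula, $f_0$ satisfies \eqref{herg} with some probability measure $m_0$, and $f$ satisfies it with a Poisson average $m$ of rotations of $m_0$. Integration gives
\begin{equation}\label{ratio}
\frac{|f'(\zeta)|}{|f'(w)|}=\exp\Big(2\int\log\frac{|\tau-w|}{|\tau-\zeta|}\,dm(\tau)\Big).
\end{equation}
Taking $w=0$, we get $|f'|\ge|f'(0)|/4$, which is the first bound in \eqref{two}.

The same formula for $f_0$ shows that $|f_0'(r\tau)|\ge c(1-r)^{-2m_0(\{\tau\})}$. Since $\Omega$ is bounded, Koebe's theorem gives $(1-r)|f_0'(r\tau)|\to0$ as $r\to1$. So every atom of $m_0$ has mass less than $1/2$. By compactness there are $\eta_0>0$ and $\vartheta<1$ such that
\[
2m_0(\{\tau:|\tau-w|<\eta_0\})\le\vartheta\qquad\text{for all }w\in\mathbb C .
\]
The average $m$ inherits this property.

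The second bound in \eqref{two} says that $|f(z)-f(w)|\le C\ell|f'(w)|$, where $\ell=|z-w|$. This is clear if $\ell>\eta_0/2$. Otherwise let $J=\{\tau:|\tau-w|<2\ell\}$, and let $\zeta$ lie on the segment $[w,z]$. For $\tau\notin J$ we have $|\tau-w|\le2|\tau-\zeta|$. Thus \eqref{ratio} and Jensen's inequality give
\[
\frac{|f'(\zeta)|}{|f'(w)|}\le\frac4{m(J)}\int_J\max\Big\{1,\frac{2\ell}{|\tau-\zeta|}\Big\}^{\vartheta}dm(\tau),
\]
the right side being $4$ if $m(J)=0$. As $\vartheta<1$, its integral over the segment is at most $C\ell$. Finally, with $w=\vp(y)$,
\begin{equation}\label{Psi}
f'(w)\Psi(y)=2\int\frac{dm(\tau)}{w-\tau},
\end{equation}
so the third bound follows from the second.
\end{proof}

The domains $\Omega_k$ are convex, uniformly bounded, and contain a fixed disc. Hence $H^1(\OO)$ has uniformly bounded extension operators, and the Sobolev, Poincar\'e and Gagliardo-Nirenberg inequalities hold with uniform constants. In particular $\|g\|_q\le C\sqrt q\,\|g\|_{H^1}$ for $q\ge2$, which implies
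\begin{equation}\label{avg}
r^{-2}\int_{\OO_r(x)}|g|\,dy\le C\|g\|_{H^1}\log^{1/2}(2/r),\qquad0<r\le1 .
\end{equation}

With $z=\vp(x)$ and $w=\vp(y)$, we define the Neumann and Dirichlet functions
\[
N(x,y)=\frac1{2\pi}\Big(\log|w-z|+\log|1-\bar zw|-\frac{|w|^2}2\Big),\qquad
G(x,y)=\frac1{2\pi}\log\frac{|w-z|}{|1-\bar zw|}.
\]
In the variable $y$ they satisfy $\Delta N=\delta_x-|\vp'|^2/\pi$ and $\Delta G=\delta_x$ in $\OO$, with $\partial_nN=G=0$ on $\partial\OO$.

\begin{lemma}\label{Lgreen}
We have
\begin{gather}
|\nabla_yN|+|\nabla_yG|\le\frac{C|\vp'(y)|}{|w-z|}\le\frac C{|x-y|},\label{N1}\\
|\nabla_x\nabla_yN|+|\nabla_x\nabla_yG|\le\frac C{|x-y|^2},\qquad
|\nabla_y^2N|\le\frac C{|x-y|^2}+\frac{C|\Psi(y)|}{|x-y|}.\label{N2}
\end{gather}
Moreover, if $\varrho(x)=\operatorname{dist}(x,\partial\OO)$ and $v_1,v_2\in\RR^2$, then
\begin{equation}\label{N3}
\big|(v_1\cdot\nabla_x+v_2\cdot\nabla_y)\nabla_yN\big|\le C\Big(\frac{|v_1-v_2|}{|x-y|^2}+\frac{|v_1|+|v_2|}{(|x-y|+\varrho(x))^2}+\frac{|v_2||\Psi(y)|}{|x-y|}\Big).
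\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{N1} and \eqref{N2} follow from the chain rule, \eqref{two}, and the inequalities $|w-z|\le|1-\bar zw|\le2$. They give \eqref{N3} when $|x-y|\ge\varrho(x)/2$. For the remaining $y$, write
\[
N=\frac1{2\pi}\log|x-y|+h(x,y)-\frac{|\vp(y)|^2}{4\pi}.
\]
The functions $\nabla_yh$ and $\nabla_x\nabla_yh$ are harmonic in $y$. On the circle $|y-x|=3\varrho(x)/4$ they are bounded by $C/\varrho(x)$ and $C/\varrho(x)^2$, respectively. Hence $|\nabla_y^2h|+|\nabla_x\nabla_yh|\le C/\varrho(x)^2$ for $|x-y|<\varrho(x)/2$. The logarithm yields the first term in \eqref{N3}, and $|\nabla^2|\vp|^2|\le C(1+|\Psi|)$.
\end{proof}

\subsection{Tangential vector fields}

For a vector field $v$ we write $\dd v=|\dv v|+|\rot v|$. For scalar functions $g_1,g_2\in L^2$, put
\[
S(g_1,g_2)(y)=\int\Big(\nabla_yN(x,y)g_1(x)+\nabla_y^\perp G(x,y)g_2(x)\Big)dx .
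\]
This field belongs to $V(\OO)$. Its divergence is $g_1-\pi^{-1}|\vp'|^2\int g_1$ and its vorticity is $g_2$. As $\OO$ is simply connected, every $v\in V(\OO)$ satisfies
\begin{equation}\label{BS}
v=S(\dv v,\rot v).
\end{equation}

\begin{lemma}\label{Ldc}
For $v\in V(\OO)$,
\begin{equation}\label{dc}
\|v\|_{H^1}\le C\|\dd v\|_2 .
\end{equation}
If also $\dd v\in L^4$, then for $x\in\OO$ and $0<r\le1$,
\begin{align}
|v(x)|&\le Cr^{1/2}\|\dd v\|_4+Cr^{-2}\int_{\OO_r(x)}|v|\,dy,\label{sup}\\
\|\nabla v\|_{L^2(\OO_r(x))}&\le Cr^{1/2}\|\dd v\|_4+C\|v\|_\infty .\label{cacc}
\end{align}
\end{lemma}

\begin{proof}
In a smooth convex domain, $\|\nabla v\|_2^2\le\|\dv v\|_2^2+\|\rot v\|_2^2$; see \cite[Section 3.1]{Gri}. The bound for $\|v\|_2$ follows from \eqref{BS} and \eqref{N1}. To obtain \eqref{sup}, apply \eqref{BS} and \eqref{N1} to $\chi_rv$. To obtain \eqref{cacc}, apply \eqref{dc} to $\chi_{2r}v$.
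\end{proof}

The estimate \eqref{sup} is a local planar form of Maz'ya's gradient bound \cite{Maz}. The next lemma controls the convective term. It is stated for $v\in V(\OO)\cap C^1(\overline\OO)$, regarded as a complex-valued function.

\begin{lemma}\label{Lconv}
Let $W=\partial\bar v-\Psi\bar v$, so that $|\nabla v|\le C(|\Psi||v|+|W|+\dd v)$. For $x\in\OO$ and $0<\delta\le1$,
\begin{gather}
\int_{\OO_\delta(x)}\frac{|W|+\dd v}{|x-y|}\,dy\le C\delta^{1/2}\|\dd v\|_4,\label{West}\\
\int\chi_\delta|v||\nabla v||\nabla_yN(x,y)|\,dy\le C\|v\|_\infty^2+C\delta^{1/2}\|v\|_\infty\|\dd v\|_4 .\label{conv}
\end{gather}
\end{lemma}

\begin{proof}
\textit{Proof of \eqref{West}.} By dyadic summation, it suffices to show that
\[
\int_{\OO_r(x)}|W|\,dy\le Cr^{3/2}\|\dd v\|_4 .
\]
Use \eqref{BS} to write $v=v_1+v_2$, where $v_1$ is generated by the restrictions of $\dv v$ and $\rot v$ to $\OO_{2r}(x)$. Correspondingly $W=W_1+W_2$. By \eqref{N1} and \eqref{dc},
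\[
\|v_1\|_\infty+\|\nabla v_1\|_2\le Cr^{1/2}\|\dd v\|_4 .
\]
Since $\int_{\OO_r(x)}|\Psi|\le Cr$, the required bound holds for $W_1$.

Next, $W_2=\vp'\partial(\bar v_2/\vp')$. Up to constant factors, the kernels which produce $\bar v_2/\vp'$ at $y$ from data at $y'$ are, with $z'=\vp(y')$,
\[
\frac1{w-z'}-\frac{\bar z'}{1-\bar z'w}-\bar w\qquad\text{and}\qquad\frac1{w-z'}+\frac{\bar z'}{1-\bar z'w}.
\]
Their $\partial_w$ derivatives are bounded by $2|w-z'|^{-2}$. Hence \eqref{two} gives, for $y\in\OO_r(x)$,
\[
|W_2(y)|\le C\int_{|y'-x|\ge2r}\frac{\dd v(y')}{|x-y'|^2}\,dy'\le Cr^{-1/2}\|\dd v\|_4 .
\]

\textit{Proof of \eqref{conv}.} Let $Y$ denote the right side of \eqref{conv}, with a constant which may increase. Define $g=(\chi_\delta|v|^2)\circ f$ on $\DD$. By \eqref{West}, \eqref{N1} and \eqref{Psi}, it remains to prove that
\begin{equation}\label{ray0}
\int_\DD g(w)\int\frac{dm(\tau)}{|w-\tau||w-z|}\,dw\le Y ,
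\end{equation}
where $dw$ is the area element. We have $\partial|v|^2=\Psi|v|^2+vW+\bar v\,\partial v$ and $|\partial v|\le\dd v$. Therefore
\[
\partial_wg=2g\int\frac{dm(\tau)}{w-\tau}+f'e,\qquad|e|\le\chi_\delta|v|(|W|+\dd v)+|\nabla\chi_\delta||v|^2 .
\]
By \eqref{two} and \eqref{West},
\[
\int_\DD\frac{|f'e|}{|w-z|}\,dw=\int\frac{|e||\vp'(y)|}{|w-z|}\,dy\le Y .
\]
In polar coordinates $(s,\alpha)$ centred at $z$, the real part of $\partial_wg/\overline{(w-z)}$ equals $\partial_sg/(2s)$. Integrating along the rays from $z$, we see that its integral over $\DD$ is at most $\pi\|v\|_\infty^2$ in absolute value. Consequently
\begin{equation}\label{ray1}
\int_\DD g(w)\int\operatorname{Re}\frac1{(w-\tau)\overline{(w-z)}}\,dm(\tau)\,dw\le Y .
\end{equation}
The difference between the kernels in \eqref{ray0} and \eqref{ray1} is
\[
\frac{1-\cos\phi}{|w-\tau||w-z|},
\]
where $\phi$ is the angle between $w-\tau$ and $w-z$. It is locally integrable and is $O(|w|^{-4})$ at infinity. By scaling, its integral over $\mathbb C$ is an absolute constant, independent of $z\ne\tau$. Since $m$ is a probability measure, \eqref{ray0} follows.
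\end{proof}

\subsection{Existence results}

We use the following theorem for smooth domains. It is due to Fan-Li-Li \cite{FLL} for $\beta>4/3$. For $\beta>1$ it is contained in \cite{FJLL}; see Theorem 1.1 there and the remark on boundary dissipation, which includes zero boundary vorticity.

\begin{lemma}\label{Lex}
Let $\OO$ be a smooth, bounded, simply connected domain, and let $\beta,\gamma>1$ and $q>2$. Let $\rho_0>0$ and $u_0$ be smooth on $\overline\OO$, with $u_0\cdot n=\rot u_0=0$ on $\partial\OO$. Then \eqref{NS}--\eqref{BC} has a global strong solution in $\OO$. For every $T<\infty$,
\begin{gather*}
\rho\in C([0,T];W^{1,q}),\qquad\rho_t\in L^\infty(0,T;L^2),\qquad\sqrt\rho\,u_t\in L^2(0,T;L^2),\\
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,u\in L^2(0,T;W^{2,q}),\qquad\sqrt t\,u_t\in L^2(0,T;H^1).
\end{gather*}
\end{lemma}

In particular $u\in L^1(0,T;C^1(\overline\OO))$. Hence the particle paths $X'(t)=u(t,X(t))$ are well defined and stay inside $\OO$, the density stays positive, and $u\in C([0,T];H^1)$. This regularity justifies the calculations below.

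We choose the data in $\Omega_k$ as follows. Extend $\rho_0$ by $\rho_e$ outside $\Omega$, mollify at scale $1/k$, and add $1/k$; this gives $\rho_0^k$. Take $g_1^k,g_2^k\in C_c^\infty(\Omega_k)$ with $\int g_1^k=0$, converging in $L^2(\Omega)$ to $\dv u_0$ and $\rot u_0$, and put $u_0^k=S(g_1^k,g_2^k)$. By \eqref{dc} these fields are bounded in $H^1(\Omega_k)$. Any weak limit of their extensions is tangential on $\partial\Omega$ and has the same divergence and vorticity as $u_0$. It therefore equals $u_0$ in $\Omega$.

From now on $(\rho,u)$ is the solution in $\OO=\Omega_k$ with these data, for large $k$, and $\rho_e$ is its mean density. We fix $T>0$. The constants may depend on the quantities listed in Theorem \ref{T1}, but not on $k$ or $T$. Put
\[
D=\int(\nu d^2+\mu\omega^2)\,dx,\qquad H=\int\Big(\frac12\rho|u|^2+\Pi(\rho)\Big)dx,
\]
where $(\gamma-1)\Pi(\rho)=\rho^\gamma-\rho_e^\gamma-\gamma\rho_e^{\gamma-1}(\rho-\rho_e)$. Testing \eqref{mom} by $u$ gives $H'+D=0$. Hence
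\begin{equation}\label{energy}
\sup_t\int(\rho|u|^2+P)\,dx+\int_0^\infty D\,dt\le C,\qquad\|u\|_{H^1}^2\le CD .
\end{equation}
Since $\omega=0$ on $\partial\OO$, the field $\nabla^\perp\omega$ is orthogonal to gradients. Thus \eqref{mom} yields
\begin{gather}
\|\nabla F\|_2^2+\mu^2\|\nabla\omega\|_2^2=\|\rho\dot u\|_2^2,\label{orth}\\
F(x)=F_*-\int\nabla_yN(x,y)\cdot\rho\dot u(y)\,dy,\qquad F_*=\frac1\pi\int F|\vp'|^2dy,\qquad|F_*|\le C\|F\|_1 .\label{rep}
\end{gather}

\section{Rough bound of the density}\label{S3}

The estimates of this section hold for every $\beta>1$.

\subsection{Uniform $L^p$ estimate of the density}

The truncation and the use of the pressure in the next proof follow \cite[Lemma 3.1]{FLW}.

\begin{proposition}\label{PLp}
For every $p<\infty$, we have $\sup_t\|\rho(t)\|_p\le C(p)$.
\end{proposition}

\begin{proof}
Let $\alpha$ be large, and put $p=\alpha\beta+1$ and $s=p/\beta$. Define
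\[
\psi(x)=\int\nabla_yN\cdot\rho u(y)\,dy,\qquad
\mathcal C(x)=\int\rho u(y)\cdot\big(u(x)\cdot\nabla_x+u(y)\cdot\nabla_y\big)\nabla_yN\,dy .
\]
We differentiate $\psi$ along a particle path, first with the kernel $(1-\chi_r)\nabla_yN$, and let $r\to0$ using \eqref{N3}. By \eqref{rep} we obtain $\dot\psi=F_*-F+\mathcal C$. Combining this with \eqref{theta} gives
\begin{equation}\label{trans}
\frac d{dt}\big(\theta(\rho)-\psi\big)=P_e-P-F_*-\mathcal C .
\end{equation}

\textit{Step 1.} We claim that
\begin{equation}\label{comm}
\|\mathcal C\|_s\le C\|\rho\|_pD .
\end{equation}
As $\beta>1$, we may define $q<\infty$ by $1/s=1/p+3/q$, and $q$ is large when $\alpha$ is large. We estimate the three terms coming from \eqref{N3}.

For the first, extend $u$ to $H^1(\RR^2)$. Then $\|u(\cdot+h)-u\|_q\le C|h|^{1/q}\|u\|_{H^1}$ for bounded $h$, and we apply Minkowski's inequality in $h=y-x$.

For the second, we use
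\[
(|x-y|+\varrho(x))^{-2}\le\varrho(x)^{-1/(2q)}|x-y|^{-2+1/(2q)}.
\]
The last factor is an integrable kernel. Also $\|\varrho^{-1/(2q)}\|_q\le C$, because $|\{\varrho<r\}|\le Cr$ by convexity.

For the third, Lemma \ref{Lconf} bounds $\rho|u|^2\Psi$ in $L^{s_1}$, with $1/s_1=1/p+1/2+2/q$, by $C\|\rho\|_p\|u\|_{H^1}^2$. Since $1/s_1-1/s<1/2$, the kernel $|x-y|^{-1}$ maps $L^{s_1}$ into $L^s$. This proves \eqref{comm}.

\textit{Step 2.} By \eqref{energy}, $\|F\|_1\le C+D^{1/2}\|\nu\|_1^{1/2}$. Hence there is a constant $C_1\ge1$ such that
\begin{equation}\label{C1}
P_e+|F_*|\le C_1+CD(1+\|\rho\|_p^\beta).
\end{equation}
Set
\[
M=\theta(C_1^{1/\gamma})+1,\qquad\Phi=(\theta(\rho)-\psi-M)_+,\qquad\mathcal Y=\int\rho\Phi^\alpha dx .
\]
By \eqref{N1} and \eqref{energy}, $\|\psi\|_p\le C\|\rho u\|_{2p/(p+1)}\le C\|\rho\|_p^{1/2}$. Where $\rho\ge1$ we have $\rho^\beta\le\beta(\Phi+M+|\psi|)$. Therefore
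\[
\|\rho\|_p^p\le C(1+\mathcal Y)+C\|\rho\|_p\|\psi\|_s^\alpha\le C(1+\mathcal Y)+C\|\rho\|_p^{1+\alpha/2}.
\]
As $1+\alpha/2<p$, this gives
\begin{equation}\label{rhoY}
\|\rho\|_p^p\le C(1+\mathcal Y).
\end{equation}

For $\alpha$ large, we can choose $q_1\in(2,p)$ with $2(1-1/q_1)\le\beta(1-1/p)$. Interpolation with the conserved mass then yields
\[
\|\psi\|_\infty^2\le C\|\rho\|_{q_1}^2D\le CD(1+\|\rho\|_p^\beta).
\]
If $\|\psi\|_\infty\le1$, then $P>C_1$ wherever $\Phi>0$, by the choice of $M$. So in all cases
\begin{equation}\label{damp}
C_1-P\le C_1\|\psi\|_\infty^2\le CD(1+\|\rho\|_p^\beta)\qquad\text{on }\{\Phi>0\}.
\end{equation}

\textit{Step 3.} Multiply \eqref{trans} by $\alpha\rho\Phi^{\alpha-1}$ and integrate. By \eqref{C1}, \eqref{damp} and H\"older's inequality,
\[
\mathcal Y'\le C\mathcal Y^{1-1/\alpha}\Big(D(1+\|\rho\|_p^\beta)+\|\rho\|_p^{1/\alpha}\|\mathcal C\|_s\Big).
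\]
Both $\beta$ and $1+1/\alpha$ are at most $p/\alpha$. Thus \eqref{comm} and \eqref{rhoY} give $\mathcal Y'\le CD(1+\mathcal Y)$. Since $\mathcal Y(0)\le C$ and $\int_0^\infty D\,dt\le C$, the proposition follows from Gronwall's inequality and \eqref{rhoY}.
\end{proof}

\subsection{Application I: Maximum of the velocity}

We introduce the quantities
\begin{gather*}
R=2+\sup_{[0,T]\times\OO}\rho,\qquad U=\|u\|_\infty,\qquad B=\|\sqrt\rho\,\dot u\|_2,\\
E=\int\Big(\frac{F^2}\nu+\mu\omega^2\Big)dx,\qquad A=(1+E)^{1/2}.
\end{gather*}
Proposition \ref{PLp} and \eqref{orth} imply that, on $[0,T]$,
\begin{equation}\label{basic}
\begin{gathered}
\|u\|_{H^1}+\|F\|_1\le CA,\qquad A^2\le C(1+D),\qquad\|F\|_2\le CR^{\beta/2}A,\\
\|F\|_{H^1}+\|\omega\|_{H^1}\le C(R^{1/2}B+A).
\end{gathered}
\end{equation}
As $|d|\le C(|F|+|P-P_e|)$, the Gagliardo-Nirenberg inequality gives
\begin{equation}\label{d4}
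\|\dd u\|_4\le CR^{\beta/4}A^{1/2}(R^{1/2}B+A)^{1/2}.
\end{equation}

The next lemma is a variant of the weighted energy estimates in \cite{HL,FLL}. The weight is constant at low speeds, which makes the dissipation integrable over the whole time interval.

\begin{lemma}\label{Lkappa}
There is a constant $\kappa_0\in(0,1)$ such that, with
\[
\kappa=\kappa_0R^{-\beta/2},\qquad g=\max\{1,|u|\}^\kappa,\qquad D_\kappa=\int g|\nabla u|^2dx,
\]
we have $\|\sqrt g\,u\|_{H^1}^2\le CD_\kappa$ and $\int_0^TD_\kappa\,dt\le C$.
\end{lemma}

\begin{proof}
We have $|u||\nabla g|\le\kappa g|\nabla u|$. Apply \eqref{dc} to $\sqrt g\,u\in V(\OO)$. For small $\kappa_0$ this gives the first assertion, together with
\[
D_\kappa\le C\int g(\nu d^2+\mu\omega^2)\,dx .
\]
Let $\Xi(s)=\int_0^sr\max\{1,r\}^\kappa dr$. Testing \eqref{mom} by $gu$, we obtain
\[
\frac d{dt}\int\big(\rho\,\Xi(|u|)+\Pi(\rho)\big)dx+\int\big(\nu d\dv(gu)+\mu\omega\rot(gu)\big)dx=\int(P-P_e)\dv\big((g-1)u\big)dx .
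\]
The second integral on the left is at least
\[
\frac12\int g(\nu d^2+\mu\omega^2)\,dx-C\kappa^2R^\beta D_\kappa\ge cD_\kappa,
\]
provided $\kappa_0$ is small. The integrand on the right vanishes a.e. on $\{|u|\le1\}$, and $g\le|u|^2$ elsewhere. By Proposition \ref{PLp}, the right side is thus at most
\[
CD_\kappa^{1/2}\|(1+P)u\|_2\le CD_\kappa^{1/2}D^{1/2}.
\]
We conclude by Young's inequality and \eqref{energy}.
\end{proof}

Fix $\ve\in(0,1/2)$; constants may depend on it. Define
\[
\Gamma(t)=R^{1+\ve}(1+D)+R^{1+\beta/2}D_\kappa .
\]
For $0\le t_1\le t_2\le T$ we then have
\begin{equation}\label{Gam}
\int_{t_1}^{t_2}\Gamma\,dt\le CR^{1+\beta/2}+CR^{1+\ve}(t_2-t_1).
\end{equation}

\begin{proposition}\label{PU}
For every $\eta\in(0,1)$, we have $RU^2\le\eta B^2/A^2+C(\eta)\Gamma$ a.e. on $[0,T]$.
\end{proposition}

\begin{proof}
Let $Y=2+\|\dd u\|_4$, and use \eqref{sup} with $r=Y^{-2}$. Since $|u|^{1+\kappa/2}\le\sqrt g\,|u|$, H\"older's inequality, \eqref{avg} and Lemma \ref{Lkappa} give
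\[
U^{2+\kappa}\le C(1+D_\kappa\log Y).
\]
Let $\ve_1>0$. If $U\ge Y^{\ve_1}$, then $U^\kappa\ge\max\{1,\ve_1\kappa\log Y\}$. Hence in all cases
\[
U^2\le CY^{2\ve_1}+C(\ve_1)R^{\beta/2}D_\kappa .
\]
Put $Q=A^2+B^2/A^2$. By \eqref{d4}, $Y\le CR^\beta Q$. If $\ve_1$ is so small that $(1+2\beta\ve_1)/(1-2\ve_1)\le1+\ve$, Young's inequality gives
\[
CRY^{2\ve_1}\le\eta Q+C(\eta)R^{1+\ve}.
\]
It remains to recall that $A^2\le C(1+D)$.
\end{proof}

\subsection{Application II: Further energy estimates}

We now test the momentum equation by $\dot u$, as in \cite{Hoff,Des,HL}. The terms are arranged so that no boundary integral appears. Put
\[
b_1=\frac1\nu,\qquad b_2=\frac{P-P_e}\nu,\qquad\text{so that}\quad d=b_1F+b_2 .
\]
These are $C^1$ functions of $\rho\ge0$, and $|\rho b_1'|\le Cb_1$ and $|b_2|+|\rho b_2'|\le C(1+P)$.

\begin{proposition}\label{PA}
With $\mathcal T=\int\nabla F\cdot(u\cdot\nabla u-u\,d)\,dx$, we have
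\begin{equation}\label{Eid}
\Big|\frac12E'+B^2-\mathcal T\Big|\le C\int|d|\Big(\frac{F^2}\nu+\omega^2+(1+P)|F|\Big)dx\le\frac{B^2}4+CR^{1+\ve}A^4 .
\end{equation}
Consequently, for $0\le t_1\le t_2\le T$,
\begin{equation}\label{logA}
\log A(t_1)+\int_{t_1}^{t_2}\Big(\frac{B^2}{A^2}+|(\log A)'|+RU^2\Big)dt\le CR^{1+\beta/2}+CR^{1+\ve}(t_2-t_1).
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{mom} by $u_t+u\cdot\nabla u$ and integrate. We use $u_t\cdot n=\omega=0$ on $\partial\OO$ and $\rot(u\cdot\nabla u)=u\cdot\nabla\omega+\omega d$ to find
\[
B^2=-\int Fd_t\,dx-\frac\mu2\frac d{dt}\|\omega\|_2^2+\int\nabla F\cdot(u\cdot\nabla u)\,dx-\frac\mu2\int\omega^2d\,dx .
\]
Since $u\cdot n=0$, we have $\int Fd_t=\int F\dot d+\int(d\,u\cdot\nabla F+Fd^2)$. Also $\dot b_j=-\rho b_j'd$, so that
\[
\int F\dot d\,dx=\frac12\frac d{dt}\int b_1F^2dx-\int\Big(\frac12(b_1+\rho b_1')F^2+\rho b_2'F\Big)d\,dx .
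\]
Writing $Fd^2=(b_1F^2+b_2F)d$, we arrive at the first inequality in \eqref{Eid}.

For $\ve_1=\ve/\beta$, H\"older's and the Gagliardo-Nirenberg inequalities give
\[
\|F^2/\nu\|_2\le C\|F/\sqrt\nu\|_2^{1-\ve_1}\|F\|_{2(1+\ve_1)/\ve_1}^{1+\ve_1}\le CA^{1-\ve_1}\|F\|_2^{\ve_1}\|F\|_{H^1}\le CR^{\ve/2}A\|F\|_{H^1}.
\]
Moreover $\|\omega^2\|_2\le CA\|\omega\|_{H^1}$ and $\|(1+P)F\|_2\le C\|F\|_{H^1}$. By \eqref{basic}, the middle term of \eqref{Eid} is at most $CR^{\ve/2}A^2(R^{1/2}B+A)$. The second inequality follows.

Next, \eqref{orth} gives
\begin{equation}\label{Test}
|\mathcal T|\le CR^{1/2}BU\|\nabla u\|_2\le B^2/8+CRU^2A^2 .
\end{equation}
Divide \eqref{Eid} by $A^2$ and apply Proposition \ref{PU} with small $\eta$. We obtain
\begin{equation}\label{ode}
\Big|(\log A)'+\frac{B^2}{A^2}\Big|\le\frac{B^2}{2A^2}+C\Gamma .
\end{equation}
We have $A(0)\le C$, and $\int A^2dt\le C$ over any interval of length one. So for each $t\in[0,T]$ there is $t_0\in[(t-1)_+,t]$ with $A(t_0)\le C$. Integrating \eqref{ode} from $t_0$ to $t$ and using \eqref{Gam}, we get $\log A(t)\le CR^{1+\beta/2}$. Integration over $[t_1,t_2]$ then bounds the integral of $B^2/A^2$. The other two terms in \eqref{logA} are bounded by \eqref{ode} and Proposition \ref{PU}.
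\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\subsection{Uniform upper bound of the density}

In this subsection $K$ denotes any quantity of the form $CR^j$, where $C$ and $j$ are constants which may change from line to line. We first allow any $\beta>1$.

We call a closed interval $I\subset(0,T]$ \emph{admissible} if $|I|\le1$ and there is $\Lambda\ge1$ such that $\Lambda/2\le A\le2\Lambda$ on $I$. By \eqref{logA}, the variation of $\log A$ on an interval of length one is at most $K$. Hence every interval $[t_1,t_2]\subset(0,T]$ can be divided into at most $K(1+t_2-t_1)$ admissible intervals.

On an admissible interval, put $Z=\Lambda^2+B$. By \eqref{energy}, \eqref{basic} and \eqref{logA},
\begin{equation}\label{Z1}
|I|\le C\Lambda^{-2},\qquad\log(2\Lambda)\le K,\qquad\int_IZ^2dt\le K\Lambda^2,\qquad\int_IZ\,dt\le K .
\end{equation}
From \eqref{basic}, \eqref{d4}, and \eqref{sup} with $r=1/\Lambda$ together with \eqref{avg}, we also have
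\begin{equation}\label{Z2}
\begin{gathered}
\|u\|_{H^1}+\|F\|_2\le K\Lambda,\qquad\|F\|_{H^1}\le KZ,\\
\Lambda+U+\Lambda^{-1/2}\|\dd u\|_4\le KZ^{1/2}.
\end{gathered}
\end{equation}

The upper bound of the density rests on the following estimate.

\begin{proposition}\label{PF}
For every particle path $X(t)$ in $\OO$ and $0<t_1\le t_2\le T$,
\begin{equation}\label{Fint}
\Big|\int_{t_1}^{t_2}F(t,X(t))\,dt\Big|\le CR^{1+\beta/2+\ve}+CR^{1+2\ve}(t_2-t_1).
\end{equation}
\end{proposition}

\begin{proof}
Divide $[t_1,t_2]$ into admissible intervals as above. On each of them let $\delta=R^{-L}/\Lambda$, where the constant $L\ge1$ will be chosen below. By \eqref{rep}, with $x=X(t)$, we have $F(t,X(t))=F_1-F_2-F_3-F_4$, where
\begin{align*}
F_1&=F_*-\int(1-\chi_{1/\Lambda})\nabla_yN\cdot\rho\dot u\,dy,&
F_2&=\int(\chi_{1/\Lambda}-\chi_\delta)\nabla_yN\cdot\rho\dot u\,dy,\\
F_3&=\int\chi_\delta\nabla_yN\cdot\rho(u\cdot\nabla u)\,dy,&
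F_4&=\int\chi_\delta\nabla_yN\cdot\rho u_t\,dy .
\end{align*}

\textit{Estimate of $F_1$.} Insert \eqref{mom} and integrate by parts. There is no boundary term, since $\partial_nN=\omega=0$. We get
\[
|F_1|\le C\|F\|_1+C\Lambda^2\int_{\OO_{1/\Lambda}(x)}(|F|+|\omega|)\,dy\le C\min\{A^3,R^{\beta/2}A^2\}.
\]
If $D\le1$ then $A\le C$, and otherwise $A^2\le CD$. Hence $|F_1|\le C+CR^{\beta/2}D$.

\textit{Estimate of $F_2$.} By \eqref{N1}, the kernel has $L^2$ norm at most $C(L)(\log R)^{1/2}$. Thus
\[
|F_2|\le C(L)R^{\ve}R^{1/2}B\le C(L)R^\ve\Big(\frac{B^2}{A^2}+RA^2\Big).
\]

\textit{Estimate of $F_3$.} By \eqref{conv}, \eqref{Z1} and \eqref{Z2},
\begin{equation}\label{F3}
\int_I|F_3|\,dt\le C\int_IRU^2dt+K(\Lambda\delta)^{1/2}.
\end{equation}

\textit{Estimate of $F_4$.} Lemma \ref{Lut} below shows that
\begin{equation}\label{F4}
\Big|\int_IF_4\,dt\Big|\le K(\Lambda\delta)^{1/24}.
\end{equation}

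The quantities $K$ in \eqref{F3}, in \eqref{F4} and in the number of intervals do not depend on $L$. Since $\Lambda\delta=R^{-L}$, we can fix $L$ so large that the terms containing $K$ add up to at most $C(1+t_2-t_1)$. Summing over the intervals and using \eqref{energy} and \eqref{basic}, we obtain
\begin{equation}\label{sum}
\begin{split}
\Big|\int_{t_1}^{t_2}F(t,X(t))\,dt\Big|\le{}&CR^{\beta/2}+CR^{1+\ve}(1+t_2-t_1)\\
&+CR^\ve\int_{t_1}^{t_2}\frac{B^2}{A^2}\,dt+C\int_{t_1}^{t_2}RU^2dt .
\end{split}
\end{equation}
Now \eqref{Fint} follows from \eqref{logA}.
\end{proof}

To prove \eqref{F4}, we need regularity of $u$ in time. No lower bound for the density is available, so $B$ does not control $u_t$ directly.

\begin{lemma}\label{Ltime}
Let $I$ be admissible, and let $\tilde u$ be equal to $u$ on $I$ and to zero at all other times. If $h>0$ and $\eta=\Lambda^2h\le1$, then
\[
\Big(\int_I\|\tilde u(t+h)-\tilde u(t)\|_\infty^2\,dt\Big)^{1/2}\le K\eta^{1/12}.
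\]
\end{lemma}

\begin{proof}
By \eqref{Z1}, the integral of $Z$ over any subinterval of $I$ of length at most $h$ is bounded by $K\eta^{1/2}$. Since $U^2\le KZ$, the times $t\in I$ with $t+h\notin I$ contribute at most $K\eta^{1/4}$ to the left side. For the other times, write
\[
[g]=g(t+h)-g(t),\qquad Z_*=Z(t)+Z(t+h).
\]

\textit{Step 1. Increments weighted by the density.} For fixed $t_0\in I$, the continuity equation gives
\[
\frac12\frac d{ds}\int\rho(s)|u(s)-u(t_0)|^2dx=\int\rho(s)\big(\dot u(s)-u(s)\cdot\nabla u(t_0)\big)\cdot\big(u(s)-u(t_0)\big)dx .
\]
So the derivative of $\|\sqrt{\rho(s)}(u(s)-u(t_0))\|_2$ is bounded in absolute value by $B+KU\Lambda\le KZ$. Taking $t_0=t$ and $t_0=t+h$, we find
\begin{equation}\label{inc1}
\big\|\sqrt{\rho(t)}\,[u]\big\|_2+\big\|\sqrt{\rho(t+h)}\,[u]\big\|_2\le K\eta^{1/2}.
\end{equation}

\textit{Step 2. Increments of $F$ and $\omega$.} For $j=1,2$ we have $\partial_tb_j+\dv(b_ju)=(b_j-\rho b_j')d$. Hence, for $\zeta\in H^1$,
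\begin{equation}\label{inc2}
\Big|\int\zeta[b_j]\,dx\Big|\le K(\|\nabla\zeta\|_1+\|\zeta\|_2)\int_t^{t+h}(U+\Lambda)\,ds\le K\frac{\eta^{1/2}}\Lambda(\|\nabla\zeta\|_1+\|\zeta\|_2).
\end{equation}
We also have
\begin{equation}\label{inc3}
[d]=b_1(t+h)[F]+F(t)[b_1]+[b_2].
\end{equation}
Take the increment of \eqref{mom} and test it by $[u]$. By \eqref{inc1},
\[
\int\big([F][d]+\mu[\omega]^2\big)dx=-\int[\rho\dot u]\cdot[u]\,dx\le K\eta^{1/2}Z_* .
\]
Insert \eqref{inc3}, and apply \eqref{inc2} with $\zeta=F(t)[F]$ and with $\zeta=[F]$. In both cases $\|\nabla\zeta\|_1+\|\zeta\|_2\le K\Lambda Z_*$, by \eqref{Z2} and the inequality $\|F\|_4^2\le C\|F\|_2\|F\|_{H^1}$. As $b_1\ge1/K$, we conclude that
\begin{equation}\label{inc4}
\|[F]\|_2+\|[\omega]\|_2\le K\eta^{1/4}Z_*^{1/2}.
\end{equation}

\textit{Step 3. Increments of $u$.} Fix $x\in\OO$ and $\sigma\in(0,1]$. Represent $[u](x)$ by \eqref{BS}, and split the kernels with the cut-off $\chi_{\sigma/\Lambda}$. By \eqref{N1} and \eqref{Z2}, the near part is at most
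\[
C(\sigma/\Lambda)^{1/2}\|\dd[u]\|_4\le K\sigma^{1/2}Z_*^{1/2}.
\]
Let $\zeta$ be a component of one of the two far kernels, as a function of the integration variable. By \eqref{N1}, \eqref{N2} and \eqref{Z1},
\[
\|\zeta\|_2^2+\|\nabla\zeta\|_1\le C\log(2\Lambda/\sigma)\le K/\sigma,\qquad\|\zeta\|_\infty+\|\nabla\zeta\|_2\le C\Lambda/\sigma .
\]
Thus \eqref{inc4} bounds $\int\zeta b_1(t+h)[F]$ and $\int\zeta[\omega]$ by $K\sigma^{-1}\eta^{1/4}Z_*^{1/2}$. Furthermore
\[
\|\nabla(\zeta F(t))\|_1+\|\zeta F(t)\|_2\le KZ_*/\sigma .
\]
So \eqref{inc2} bounds $\int\zeta F(t)[b_1]$ and $\int\zeta[b_2]$ by $K\sigma^{-1}\eta^{1/2}Z_*/\Lambda$. Altogether,
\[
\|[u]\|_\infty\le K\sigma^{1/2}Z_*^{1/2}+K\sigma^{-1}\eta^{1/4}\big(Z_*^{1/2}+Z_*/\Lambda\big).
\]
By \eqref{Z1}, the $L^2$ norms in time of $Z_*^{1/2}$ and $Z_*/\Lambda$ are at most $K$. The choice $\sigma=\eta^{1/6}$ finishes the proof.
\end{proof}

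\begin{lemma}\label{Lut}
The estimate \eqref{F4} holds for every admissible $I$, every particle path and every $\delta\in(0,1/\Lambda]$.
\end{lemma}

\begin{proof}
Write $\chi_\delta\nabla_yN=\sum_r\mathcal N_r$, where $r$ runs over $\delta,\delta/2,\delta/4,\dots$ and
\[
\mathcal N_r(x,y)=(\chi_r-\chi_{r/2})\nabla_yN .
\]
This kernel is supported in $r/4\le|x-y|\le r$. By Lemmas \ref{Lconf} and \ref{Lgreen},
\begin{equation}\label{Nr}
|\mathcal N_r|\le C/r,\qquad\int\big(|\nabla_x\mathcal N_r|+|\nabla_y\mathcal N_r|\big)dy\le C .
\end{equation}
Since $\rho u_t\in L^1(I;L^4)$, we may sum under the integral. It therefore suffices to prove that
\begin{equation}\label{Jr}
\Big|\int_I\!\int\mathcal N_r(X(t),y)\cdot\rho u_t\,dy\,dt\Big|\le K(\Lambda r)^{1/24}.
\end{equation}

Let $\eta=(\Lambda r)^{1/2}$ and $h=\eta/\Lambda^2$. For $t\in I$ put
\[
u^h(t)=\frac1h\int_t^{t+h}\tilde u(s)\,ds,\qquad v=u-u^h\in V(\OO).
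\]
Lemma \ref{Ltime}, \eqref{Z1} and \eqref{Z2} give
\begin{equation}\label{vest}
\|v\|_{L^2(I;L^\infty)}\le K\eta^{1/12},\qquad\|\dd v\|_{L^2(I;L^4)}\le K\Lambda^{1/2},\qquad\sup_I\|v\|_{H^1}\le K\Lambda,
\end{equation}
and $\|U\|_{L^2(I)}\le K$. We decompose
\[
\rho u_t=\rho\,\partial_tu^h+\rho\dot v-\rho\,u\cdot\nabla v .
\]

Since $\int_I\|\partial_tu^h\|_\infty dt\le2h^{-1}\int_IU\,dt\le K/(h\Lambda)$, the first term contributes to \eqref{Jr} at most
\[
Kr/(h\Lambda)=K(\Lambda r)^{1/2}.
\]

For the second term, the continuity equation gives
\[
\int\mathcal N_r\cdot\rho\dot v\,dy=\frac d{dt}\int\mathcal N_r\cdot\rho v\,dy-\int\rho v\cdot\big(u(X)\cdot\nabla_x+u(y)\cdot\nabla_y\big)\mathcal N_r\,dy .
\]
By \eqref{avg} and \eqref{Z1}, the values of $\int\mathcal N_r\cdot\rho v\,dy$ at the endpoints of $I$ are at most
\[
K\Lambda r\log^{1/2}(2/r)\le K(\Lambda r)^{1/2}.
\]
By \eqref{Nr}, the last integral is at most $CRU\|v\|_\infty$. Its time integral is at most $K\eta^{1/12}$.

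For the third term, \eqref{Nr} and \eqref{cacc} yield
\[
\Big|\int\mathcal N_r\cdot\rho(u\cdot\nabla v)\,dy\Big|\le CRU\|\nabla v\|_{L^2(\OO_r(X))}\le CRU\big(r^{1/2}\|\dd v\|_4+\|v\|_\infty\big).
\]
By \eqref{vest}, its time integral is at most $K(\Lambda r)^{1/2}+K\eta^{1/12}$. This proves \eqref{Jr}.
\end{proof}

\textit{Proof of \eqref{R1} in $\OO$.} Assume now that $\beta>2$. Choose $\ve$ so that
\[
1+\beta/2+\ve<\beta,\qquad1+2\ve<\gamma .
\]
We use the damping argument of Zlotnik \cite{Zl}. Suppose that $R>4(1+\|\rho_0^k\|_\infty)$. Then there are a particle path and times $0<t_1<t_2\le T$ such that, along the path, $\rho=R/4$ at $t_1$, $\rho=R/2$ at $t_2$, and $\rho\ge R/4$ in between. By \eqref{theta} and \eqref{Fint},
\begin{equation}\label{zl}
cR^\beta+\big((R/4)^\gamma-P_e\big)(t_2-t_1)\le CR^{1+\beta/2+\ve}+CR^{1+2\ve}(t_2-t_1).
\end{equation}
This is impossible for large $R$. Hence $R\le C$, independently of $T$ and $k$.

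With $R\le C$, \eqref{theta} and \eqref{Fint} show that $\log\rho$ decreases by at most $C(1+t)$ along any path on $[0,t]$. This is the lower bound in \eqref{R1}. \hfill$\Box$

\subsection{Exponential decay}\label{SSdec}

We now know that $R\le C$. By \eqref{logA}, it follows that $A\le C$ and $\int_t^{t+1}U^2ds\le C$ for all $t\ge0$. Moreover, $\Pi(\rho)$ and $(P-P_e)(\rho-\rho_e)$ are both comparable to $(\rho-\rho_e)^2$.

\medskip
\textit{Proof of \eqref{R2} in $\OO$.} Let $v=S(\rho-\rho_e,0)$, so that $\|v\|_{H^1}\le C\|\rho-\rho_e\|_2$. The field $-v_t$ is the orthogonal projection of $\rho u$ onto gradients, so $\|v_t\|_2\le\|\rho u\|_2$. Testing \eqref{mom} by $v$ gives
\[
\frac d{dt}\int\rho u\cdot v\,dx=-\int F(\rho-\rho_e)\,dx+\int\rho u\cdot(v_t+u\cdot\nabla v)\,dx\ge c\|\rho-\rho_e\|_2^2-CD .
\]
For small $c_1>0$, the quantity $\tilde H=H-c_1\int\rho u\cdot v\,dx$ is comparable to $H$, and
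\[
\tilde H'\le-c\big(D+\|\rho-\rho_e\|_2^2\big)\le-c\tilde H .
\]
Therefore
\begin{equation}\label{Hdec}
H(t)+\int_t^\infty D\,ds\le Ce^{-ct}.
\end{equation}

Next, we have
\[
E\le C(D+H),\qquad\|u\|_{H^1}^2\le C(E+H),\qquad\|F\|_{H^1}+\|\omega\|_{H^1}\le C(B+E^{1/2}).
\]
Since $\|d\|_2\le C$, the middle term of \eqref{Eid} is at most $CE^{1/2}B+C(E+H)$. With the first inequality in \eqref{Test}, this gives
\[
E'+B^2\le C(1+U^2)(E+H).
\]
By \eqref{Hdec}, $\int_t^{t+1}(E+H)\,ds\le Ce^{-ct}$. Gronwall's inequality on intervals of length one now yields
\[
E(t)+\int_t^{t+1}B^2ds\le Ce^{-ct}.
\]
Finally, \eqref{sup} with $r=1$ gives $U\le C(B+E^{1/2}+H^{1/4})$. After decreasing $c$, we obtain \eqref{R2}. \hfill$\Box$

\subsection{Passage to the limit}\label{SSlim}

We restore the index $k$, and write $1_k$ for the indicator function of $\Omega_k$. Extend $\rho_k$ and $\omega_k$ by zero. Extend $u_k$ and $F_k$ to $H^1(\RR^2)$, with uniform bounds and with supports in a fixed ball. Fix $T$. Along a subsequence,
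\begin{gather*}
\rho_k\overset*\rightharpoonup\rho\ \text{ in }L^\infty((0,T)\times\RR^2),\qquad u_k\overset*\rightharpoonup u\ \text{ in }L^\infty(0,T;H^1(\RR^2)),\\
F_k\rightharpoonup F\ \text{ in }L^2(0,T;H^1(\RR^2)),\qquad\omega_k\rightharpoonup\omega\ \text{ in }L^2(0,T;H_0^1(\Omega)).
\end{gather*}
Clearly $\omega=\rot u$ in $\Omega$. The identity $\dv(1_ku_k)=1_k\dv u_k$ in $\RR^2$ passes to the limit, and gives $u\cdot n=0$ on $\partial\Omega$.

For $b\in C^1([0,\infty))$, the following equations hold in $(0,T)\times\RR^2$:
\begin{align}
\partial_t\big(1_kb(\rho_k)\big)+\dv\big(1_kb(\rho_k)u_k\big)&=1_k\big(b(\rho_k)-\rho_kb'(\rho_k)\big)d_k,\label{ren}\\
\partial_t(\rho_ku_k)+\dv(\rho_ku_k\otimes u_k)&=1_k(\nabla F_k+\mu\nabla^\perp\omega_k).\notag
\end{align}
By the Arzel\`a-Ascoli theorem, $1_kb(\rho_k)$ and $\rho_ku_k$ are precompact in $C([0,T];H^{-1}(\RR^2))$. Their products with $u_k$ and $F_k$ thus converge weakly to the products of the weak limits. In particular, the two integral identities of Definition \ref{def} hold. It remains to show that $\rho_k\to\rho$ strongly, since this identifies $F$ with $\nu d-(P-P_e)$.

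We follow the effective flux argument of Lions \cite{Lions}. Denote weak limits by $\langle\cdot\rangle$, and let $\varsigma=\langle\rho^2\rangle-\rho^2\ge0$. Since $d_k=b_1(\rho_k)F_k+b_2(\rho_k)$, and the mean densities converge, we have in $\Omega$
\[
d=F\langle b_1\rangle+\langle b_2\rangle,\qquad\langle\rho^2d\rangle=F\langle\rho^2b_1\rangle+\langle\rho^2b_2\rangle .
\]
By the DiPerna-Lions theory \cite{DL}, a bounded solution of the continuity equation with velocity in $L^2(0,T;H^1(\RR^2))$ is renormalized and continuous in time with values in $L^p$, $p<\infty$. Thus $\partial_t\rho^2+\dv(\rho^2u)=-\rho^2d$. We subtract this from the limit of \eqref{ren} with $b=\rho^2$. The initial densities converge strongly, so
\[
\int_\Omega\varsigma(t)\,dx=-\int_0^t\!\int_\Omega\big(\langle\rho^2d\rangle-\rho^2d\big)\,dxds .
\]
For $j=1,2$, we write
\[
(\rho_k^2-\rho^2)b_j(\rho_k)=(\rho_k^2-\rho^2)\big(b_j(\rho_k)-b_j(\rho)\big)+(\rho_k^2-\rho^2)b_j(\rho).
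\]
As $b_j$ is Lipschitz on bounded sets, $|\langle\rho^2b_j\rangle-\rho^2\langle b_j\rangle|\le C\varsigma$. Since $\varsigma$ is bounded, we deduce for every $q\ge2$ that
\[
\|\varsigma(t)\|_1\le C\int_0^t\!\int_\Omega(1+|F|)\varsigma\,dxds\le C\sqrt q\int_0^t(1+\|F\|_{H^1})\|\varsigma\|_1^{1-1/q}ds .
\]
As in Yudovich's argument \cite{Yud}, this implies $\|\varsigma(t)\|_1\le(C(T)q^{-1/2})^q$. Letting $q\to\infty$, we get $\varsigma=0$.

Thus $\rho_k\to\rho$ in $L^p((0,T)\times\Omega)$ for all $p<\infty$. A diagonal argument in $T$ gives a global weak solution. The bounds \eqref{R1} and \eqref{R2} pass to the limit by weak lower semicontinuity, because $\inf\rho_0^k\ge\operatorname{ess\,inf}\rho_0$. Theorem \ref{T1} is proved. \hfill$\Box$

\section{Appendix: Convex polygons}

Let $\Omega$ be a convex polygon, and let $\beta>1$. We keep the domains $\OO=\Omega_k$ and all the notation above. The assumption $\beta>2$ was used only in \eqref{zl}. We shall improve the estimates of $\mathcal T$ and $F_3$ which led to it.

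\subsection{Key estimates for polygons}

Let $\vp_0=f_0^{-1}$. Since $\vp=\vp_0/r_k$, the function $\Psi$ and the quotient in \eqref{two} do not depend on $k$. In particular, the second bound in \eqref{two} holds for $\vp_0$ in $\Omega$. By the Schwarz-Christoffel formula,
\begin{equation}\label{SC}
|\Psi(y)|\le C\sum_p|y-p|^{-1},\qquad|\vp_0'(y)|\asymp|y-p|^{\pi/\alpha_p-1}\quad\text{near }p,
\end{equation}
where $p$ runs over the vertices and $\alpha_p<\pi$ is the angle at $p$. Fix $a\in(0,1/2)$ such that $a\le\pi/\alpha_p-1$ for all $p$.

\begin{lemma}\label{Lpoly}
Let $v\in V(\OO)\cap C^1(\overline\OO)$. Then
\begin{equation}\label{hardy}
\|\Psi v\|_2^2+\big\|\Psi|v|^2\big\|_2\le C\|\dd v\|_2^2 .
\end{equation}
Moreover, for $x\in\OO$, $\Lambda\ge1$ and $0<\delta\le1/\Lambda$,
\begin{equation}\label{small}
\int_{\OO_\delta(x)}\frac{|\nabla v|}{|x-y|}\,dy\le C(\Lambda\delta)^a\big(\|\dd v\|_2+\Lambda^{-1/2}\|\dd v\|_4\big).
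\end{equation}
\end{lemma}

\begin{proof}
Fix a vertex $p$. We claim that, for $y,y'\in\Omega$,
\begin{equation}\label{kerp}
\frac{|\vp_0'(y)|}{|\vp_0(y)-\vp_0(y')|}\le\frac{C|y-p|^a}{|y-y'|^{1+a}}.
\end{equation}
If $|y-y'|\le2|y-p|$, this follows from \eqref{two}. Otherwise $|y-p|<|y'-p|$, and $|y'-p|$ is comparable to $|y-y'|$. If $y'$ lies in a small fixed neighbourhood of $p$, then \eqref{SC} gives
\[
|\vp_0'(y)|\le C\big(|y-p|/|y'-p|\big)^a|\vp_0'(y')|,
\]
and we apply \eqref{two} at $y'$. If not, then $|y-y'|\ge c$. In this case the denominator on the left of \eqref{kerp} is bounded below, while $|\vp_0'(y)|\le C|y-p|^a$. The claim follows.

By \eqref{BS}, \eqref{N1} and \eqref{kerp},
\begin{equation}\label{vp}
|v(y)|\le C|y-p|^a\int\frac{\dd v(y')}{|y-y'|^{1+a}}\,dy' .
\end{equation}
The Stein-Weiss inequality \cite{SW} in the plane states that
\[
\big\||y|^{-b}(|y|^{s-2}*g)\big\|_q\le C\|g\|_2
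\]
if $0<s<1$, $2\le q<\infty$, and $0\le b=s-1+2/q$. We apply it with $s=1-a$, for $q=2$ and for $q=4$. This gives
\[
\big\||y-p|^{-1}v\big\|_2+\big\||y-p|^{-1/2}v\big\|_4\le C\|\dd v\|_2 .
\]
Together with \eqref{SC}, this proves \eqref{hardy}.

Splitting the integral in \eqref{vp} at $|y-y'|=1/\Lambda$, we also find
\[
|v(y)|\le C(\Lambda|y-p|)^a\big(\|\dd v\|_2+\Lambda^{-1/2}\|\dd v\|_4\big).
\]
Since $\int_{\OO_\delta(x)}|y-p|^{a-1}|x-y|^{-1}dy\le C\delta^a$, the bound \eqref{small} holds with $|\Psi||v|$ in place of $|\nabla v|$. The remaining part of $\nabla v$ is controlled by \eqref{West}.
\end{proof}

The next lemma is the analogue, for polygons, of the Jacobian estimate used on the torus in \cite{Des,Per,HL}.

\begin{lemma}\label{Lwente}
We have $|\mathcal T|\le C\|\nabla F\|_2\|\dd u\|_2^2$.
\end{lemma}

\begin{proof}
In this proof $\mathrm d$ denotes the exterior derivative. For a complex function $v$, let
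\[
j(v)=\operatorname{Im}(\bar v\,\mathrm dv)=v_1\mathrm dv_2-v_2\mathrm dv_1 .
\]
Direct calculation shows that $\mathcal T=\int j(u)\wedge\mathrm dF$. Put $v=u\vp'/|\vp'|$. Then
\[
j(u)=j(v)-|u|^2\mathrm d\arg\vp',\qquad|\nabla\arg\vp'|=|\Psi| .
\]
By \eqref{hardy}, the second term contributes at most $C\|\nabla F\|_2\|\dd u\|_2^2$.

The integral of $j(v)\wedge\mathrm dF$ and the Dirichlet integral are conformally invariant. We may therefore regard $v$ and $F$ as functions on $\DD$. There $v$ is tangent to the circle, and \eqref{two}, \eqref{dc} and \eqref{hardy} give
\[
\|v\|_{H^1(\DD)}\le C\big(\|u\|_{H^1}+\|\Psi u\|_2\big)\le C\|\dd u\|_2 .
\]
Let $\xi=\bar wv=\xi_1+i\xi_2$, so that $\xi_1\in H_0^1(\DD)$. Then
\[
j(v)=2\xi_1\mathrm d\xi_2-\mathrm d(\xi_1\xi_2)+(1-|w|^2)(v_1\mathrm dv_2-v_2\mathrm dv_1)-|v|^2\operatorname{Im}(w\,\mathrm d\bar w).
\]
The exact form contributes nothing, as $\xi_1\xi_2=0$ on $\partial\DD$. The last term contributes at most $C\|v\|_{L^4(\DD)}^2\|\nabla F\|_2$. The other terms have the form $g_1\mathrm dg_2$, with $g_1\in H_0^1(\DD)$ and $g_2\in H^1(\DD)$. For them we use Wente's inequality \cite{Wen,BC},
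\[
\Big|\int_\DD g_1\,\mathrm dg_2\wedge\mathrm dF\Big|\le C\|\nabla g_1\|_{L^2(\DD)}\|\nabla g_2\|_{L^2(\DD)}\|\nabla F\|_{L^2(\DD)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By Lemma \ref{Lwente}, \eqref{orth} and \eqref{basic},
\[
|\mathcal T|\le CR^{1/2}BA^2\le B^2/4+CRA^4 .
\]
We use this in \eqref{Eid} instead of \eqref{Test}. Then \eqref{ode} holds with $R^{1+\ve}(1+D)$ in place of $\Gamma$. The argument following \eqref{ode} now gives
\begin{equation}\label{Bpoly}
\int_{t_1}^{t_2}\frac{B^2}{A^2}\,dt\le CR^{1+\ve}(1+t_2-t_1).
\end{equation}

Next, on an admissible interval, \eqref{N1}, \eqref{small} and \eqref{Z2} give $|F_3|\le K(\Lambda\delta)^aZ$. By \eqref{Z1}, we may replace \eqref{F3} by
\[
\int_I|F_3|\,dt\le K(\Lambda\delta)^a .
\]
After enlarging $L$, we obtain \eqref{sum} without its last term. Together with \eqref{Bpoly}, this yields
\[
\Big|\int_{t_1}^{t_2}F(t,X(t))\,dt\Big|\le CR^{\beta/2}+CR^{1+2\ve}(1+t_2-t_1).
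\]
Choose $\ve$ so that $1+2\ve<\min\{\beta,\gamma\}$. With this right side in \eqref{zl}, we again conclude that $R\le C$. The lower bound for the density and Subsections \ref{SSdec} and \ref{SSlim} apply without change. \hfill$\Box$

\end{document}
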